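\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs of two theorems of Fayad and Thouvenot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayad and Thouvenot proved that if $\alpha$ is irrational and $m_l\alpha\to0$ mod $1$, then $m_l\theta\to0$ in the mean for some continuous probability measure on the circle. We give a proof of a few lines, in which the measure is the image of Lebesgue measure under a series $\sum_j x_j\one_{I_j}$ over the dyadic intervals.

We also give a short proof of their second theorem, with an explicit sequence: $m_l\alpha\to 0$ mod $1$, while $m_l\theta$ is dense mod $1$ exactly when $\theta\notin\Q\alpha+\Q$.
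\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, which we identify with $[0,1)$. We write $\norm{x}$ for the distance from $x$ to the nearest integer, $|I|$ for the length of an interval $I$, and $\one_I$ for its indicator function.

\medskip

The purpose of this note is to give simpler proofs of the two theorems of Fayad and Thouvenot \cite{FT}, and chiefly of the first.

\begin{thm}\label{th:measure}
Let $\alpha$ be irrational and let $(m_l)_{l\ge1}$ be integers with $\norm{m_l\alpha}\to0$. Then some Borel probability measure $\mu$ on $\T$ without atoms satisfies
\[
\lim_{l\to\infty}\int_\T\norm{m_l\theta}\,d\mu(\theta)=0 .
\]
\end{thm}

\begin{thm}\label{th:dense}
Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$, and let $m_1<m_2<\cdots$ be the elements of
\[
\{kq_n:\ n\ge1,\ 1\le k\le na_{n+1}\}.
\]
Then $\norm{m_l\alpha}\to0$, and the real numbers $\theta$ for which $(m_l\theta)$ is not dense in $\T$ are exactly those of $\Q\alpha+\Q$.
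\end{thm}

Theorem \ref{th:measure} is motivated by ergodic theory. A measure preserving transformation $T$ is \emph{rigid along} $(m_l)$ if $g\circ T^{m_l}\to g$ in $L^2$ for every $g\in L^2$. The Gaussian construction shows that a weakly mixing transformation rigid along $(m_l)$ exists if and only if $\widehat\mu(m_l)\to1$ for some probability measure $\mu$ on $\T$ without atoms \cite[Proposition 2.30]{BDLR}. This leads to the following answer to a question of \cite{BDLR}, first obtained by Adams \cite{Ad} by cutting and stacking.

\begin{corr}\label{cor}
If an irrational rotation, or more generally an ergodic automorphism of a Lebesgue probability space without atoms, is rigid along $(m_l)$, then so is some weakly mixing automorphism.
\end{corr}

In \cite{FT}, the measure $\mu$ is a weak limit of measures with $2^p$ atoms. These are built by a double induction that controls the integrals on several ranges of $l$, together with the distances between the atoms. Badea and Grivaux \cite{BG} and Ackelsberg \cite{Ac} extended this scheme to more general situations. The shortest earlier proof that we know is due to Badea, Grivaux and Matheron \cite[Theorem 4.1]{BGM}. It deduces the result from a more general criterion, which they prove by embedding a convex set of measures in a sequence space and applying the theorems of Mazur and Baire.

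The proof below chooses one sequence of numbers $x_j$ subject to one bound, $\sum_j\norm{m_lx_j}\le 1$, and then defines $\mu$ by a formula. It needs no ranges of indices, weak limits or functional analysis. The idea of displacing a small mass by a small element of $\Z\alpha+\Z$, one piece at a time, comes from \cite{FT}. Random series with rarely nonzero terms were used by Eisner and Grivaux \cite[Proposition 3.9]{EG} in the case where $m_l$ divides $m_{l+1}$; see also \cite{BDLR}. Our choice of the $x_j$ is an instance of the classical gliding hump argument, and the indicators of the dyadic intervals are the textbook example of convergence in measure without pointwise convergence.

Theorem \ref{th:dense} shows that convergence in the mean cannot in general be replaced by almost everywhere convergence in Theorem \ref{th:measure}, since $\Q\alpha+\Q$ is countable. In \cite{FT} the sequence is constructed inductively, using trigonometric polynomials and ergodic sums on $\T^2$. Here it is explicit, and the proof uses only Dirichlet's theorem and the recurrence for $q_n$. Its last step, which recognizes the elements $\beta$ of $\Z\alpha+\Z$ from the decay of $\norm{q_n\beta}$, belongs to the line of work of Larcher \cite{La}, Kraaikamp and Liardet \cite{KL}, and Bir\'o, Deshouillers and S\'os \cite{BDS}. We include the argument for that step but claim no novelty for it.

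\section{Proof of Theorem \ref{th:measure}}

The group $G=\Z\alpha+\Z$ is dense in $\R$, and $\norm{m_lx}\to0$ for every $x\in G$. Put $x_0=1$. We choose $x_1,x_2,\ldots\in G$ successively so that
\begin{equation}\label{eq:choice}
0<x_j<\frac{x_{j-1}}2
\qquad\text{and}\qquad
\sum_{i=1}^{j}\norm{m_lx_i}<1\quad\text{for all } l .
\end{equation}
To choose $x_j$, note that the previous sum $S_l=\sum_{i=1}^{j-1}\norm{m_lx_i}$ is less than $1$ and tends to $0$ as $l\to\infty$. For those $l$ with $S_l<1/2$, any $x_j$ will do, because $\norm{\cdot}\le1/2$. Only finitely many $l$ remain, so every sufficiently small positive $x_j\in G$ satisfies \eqref{eq:choice}.

Let $I_1,I_2,\dots$ be all the dyadic intervals $[a2^{-n},(a+1)2^{-n})\subset[0,1)$, listed by nonincreasing length. Let $\mu$ be the image of Lebesgue measure under the Borel map
\[
f:[0,1)\to[0,1),\qquad f(t)=\sum_{j\ge1}x_j\one_{I_j}(t).
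\]
If $s\neq t$ and $I_j$ is the first interval that contains exactly one of them, then $|f(s)-f(t)|\ge x_j-\sum_{i>j}x_i>0$. So $f$ is injective, and $\mu$ has no atoms.

Finally, $\norm{m_lf(t)}\le\sum_j\norm{m_lx_j}\one_{I_j}(t)$ by the triangle inequality. Integrating and using \eqref{eq:choice}, we get for every $J$
\begin{equation}\label{eq:bound}
\int_\T\norm{m_l\theta}\,d\mu(\theta)
\le\sum_{j\ge1}|I_j|\,\norm{m_lx_j}
\le\sum_{1\le j<J}\norm{m_lx_j}+|I_J| .
\end{equation}
Let $l\to\infty$, and then $J\to\infty$. \qed

\begin{remark}\label{rem}
The proof applies unchanged whenever the group $G=\{x\in\R:\norm{m_lx}\to0\}$ is dense, that is, whenever its image in $\T$ is infinite. Moreover, if we list only the dyadic intervals of length at most $\varepsilon$, then \eqref{eq:bound} with $J=1$ bounds all the integrals by $\varepsilon$. Since
\[
|\widehat\mu(m)-1|\le2\pi\int_\T\norm{m\theta}\,d\mu(\theta),
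\]
this also recovers the strengthening of Theorem \ref{th:measure} in \cite[Theorem 2.3]{BG}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By the criterion quoted in the introduction, it suffices to find a probability measure $\mu$ without atoms such that $\widehat\mu(m_l)\to1$. If some unit vector of $L^2$ is orthogonal to all the eigenfunctions, take its spectral measure. Otherwise there are infinitely many eigenvalues $e^{2\pi ix}$, because they are simple and $L^2$ has infinite dimension. Rigidity gives $\norm{m_lx}\to0$ for each of them, and Remark \ref{rem} provides $\mu$.
\end{proof}

\section{Proof of Theorem \ref{th:dense}}

We use the following standard facts on continued fractions \cite[Chapter X]{HW}. Both $(p_n)$ and $(q_n)$ satisfy the recurrence
\begin{equation}\label{eq:rec}
y_{n+1}=a_{n+1}y_n+y_{n-1},
\end{equation}
so that $q_n$ grows at least exponentially. Also $p_nq_{n-1}-p_{n-1}q_n=\pm1$ and $|q_n\alpha-p_n|<1/q_{n+1}$.

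\begin{lemma}\label{lem}
Let $A\ge L\ge2$ be integers and let $x\in\R$. If the points $x,2x,\dots,Ax$ all miss a closed arc of $\T$ of length $1/L$, then $\norm{L!\,x}\le 2L!/A$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem, $\norm{sx}<1/L$ for some integer $1\le s\le L$. Put $r=\lfloor A/s\rfloor\ge A/(2s)$. The points $sx,2sx,\dots,rsx$ advance around $\T$ from $0$ in equal steps shorter than the arc. As they miss the arc, they cannot complete a turn, so $r\norm{sx}<1$. Hence $\norm{L!\,x}\le(L!/s)\norm{sx}\le 2L!/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
For $1\le k\le na_{n+1}$ we have
\[
\norm{kq_n\alpha}\le \frac{na_{n+1}}{q_{n+1}}\le \frac n{q_n}.
\]
Each $n$ contributes finitely many terms to the sequence, so $\norm{m_l\alpha}\to0$. If $\theta\in\Q\alpha+\Q$, then $s\theta\in\Z\alpha+\Z$ for some integer $s\ge1$. Thus $(m_l\theta)$ accumulates only at multiples of $1/s$, and it is not dense.

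Conversely, suppose that $(m_l\theta)$ misses a closed arc of length $1/L$, with $L\ge2$. Put $\beta=L!\,\theta$ and write $q_n\beta=r_n+\delta_n$, where $r_n\in\Z$ and $|\delta_n|=\norm{q_n\beta}$. For $n\ge L$, Lemma \ref{lem} with $x=q_n\theta$ and $A=na_{n+1}$ gives
\[
|\delta_n|\le a_{n+1}|\delta_n|\le 2L!/n .
\]
Therefore the integer
\[
r_{n+1}-a_{n+1}r_n-r_{n-1}=-(\delta_{n+1}-a_{n+1}\delta_n-\delta_{n-1})
\]
tends to $0$, and so it vanishes for all $n$ from some $N\ge2$ on. Since $p_Nq_{N-1}-p_{N-1}q_N=\pm1$, there are integers $u,v$ such that $r_n=up_n+vq_n$ for $n=N-1$ and $n=N$. By \eqref{eq:rec}, this equality persists for all $n\ge N$. Hence $\beta=\lim r_n/q_n=u\alpha+v$, and $\theta\in\Q\alpha+\Q$.
\end{proof}

\end{document}
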